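\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}

\title[Sobolev estimates with divergence-free coefficients]
{On Sobolev and eigenvalue estimates for elliptic operators with
divergence-free coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
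\keywords{Degenerate elliptic operators, divergence-free tensors, Sobolev
inequalities, linearized Monge-Amp\`ere operator, polar bodies, eigenvalues.}
\subjclass[2020]{Primary: 46E35, 35J70, 35P15. Secondary: 35J96, 52A40.}

\begin{document}

\begin{abstract}
We find the optimal Sobolev inequality for the operators $-\dv A\nabla$ on a
bounded convex domain of $\R^n$, $n\ge3$, where $A$ is symmetric, positive,
divergence-free and of determinant one. The Monge-Amp\`ere Sobolev inequality
of Tian and Wang does not extend to this class. The best exponent is
$2n/(n-1)$, and the best constant is given by the volume of a polar body. We
also determine the asymptotics of the least possible $k$-th eigenvalue and the
exact range of the Hardy-Littlewood-Sobolev estimates.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

When a field $A=(a_{ij})$ of nonnegative symmetric matrices has
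divergence-free rows, the operator
\[
L_A=-\dv A\nabla=-\sum_{i,j}a_{ij}\partial_i\partial_j
\]
is both in divergence form and in nondivergence form. One may then hope for
estimates in which uniform ellipticity is replaced by a condition on $\det A$.
The model is the linearized Monge-Amp\`ere operator, for which $A$ is the
cofactor matrix of the Hessian of a convex function $\varphi$. For $\det A$
between two positive constants, Caffarelli and Guti\'errez \cite{CG97} proved
a Harnack inequality on the sections of $\varphi$. Under the same assumption,
Tian and Wang \cite{TW08} obtained the inequality
\begin{equation}\label{eq:TW}
\|u\|_{\frac{2n}{n-2}}^2\le C\int A\nabla u\cdot\nabla u\dd x,\qquad n\ge3,
\end{equation}
for test functions supported in a section, with no dependence on the
eigenvalues of $A$. See also \cite{Mal13,Le18}. In another direction, Serre
\cite{Ser18} showed that an inequality of isoperimetric type satisfied by
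cofactor matrices holds for general nonnegative symmetric fields with
controlled divergence.

In the plane, every nonnegative symmetric divergence-free field is locally
such a cofactor matrix. For $n\ge3$ the class is much larger. It contains the
Newton tensors of $k$-convex functions and the mass-momentum tensors of
inviscid gases. Does \eqref{eq:TW} follow from the conditions $\dv A=0$ and
$\det A=1$ alone? If not, what is the best substitute? To our knowledge these
questions were open, though we have not seen them recorded as a conjecture. We
answer both.

Let $\Omega\subset\R^n$ be open, bounded and convex. Let $\cA(\Omega)$ be the
set of symmetric matrix fields that are smooth, positive definite and
divergence-free near $\overline\Omega$, and let $\cA_1(\Omega)$ consist of
those with $\det A\equiv1$. For $x\in\Omega$, set
\[
\Omega^x=\{p\in\R^n:\ p\cdot(y-x)\le1\ \text{for all}\ y\in\Omega\},
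\qquad h(x)=n\,|\Omega^x|^{1/n}.
\]

\begin{thm}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item If $A\in L^1_{\mathrm{loc}}(\Omega)$ is symmetric, nonnegative and
divergence-free in the sense of distributions, then
\begin{equation}\label{eq:sobolev}
\big\|h^{\frac12}(\det A)^{\frac1{2n}}\,u\big\|_{\frac{2n}{n-1}}^2
\le\int_\Omega A\nabla u\cdot\nabla u\dd x,
\qquad\forall u\in C_c^\infty(\Omega).
\end{equation}
\item Assume $n\ge3$. Let $1\le q<\infty$ and let $m$ be a positive
continuous function on $\Omega$ such that
\[
\big\|m^{\frac12}u\big\|_q^2\le\int_\Omega A\nabla u\cdot\nabla u\dd x,
\qquad\forall A\in\cA_1(\Omega),\ \forall u\in C_c^\infty(\Omega).
\]
Then $q\le\frac{2n}{n-1}$. If $q=\frac{2n}{n-1}$, then $m\le h$ everywhere.
\end{enumerate}
In particular, for $n\ge3$, inequality \eqref{eq:TW} does not hold uniformly
on $\cA_1(\Omega)$, and
\[
\inf_{A\in\cA_1(\Omega)}\ \inf_{0\neq u\in C_c^\infty(\Omega)}
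\frac{\int_\Omega A\nabla u\cdot\nabla u\dd x}{\|u\|_{2n/(n-1)}^2}
=n\min_{x\in\Omega}|\Omega^x|^{1/n}.
\]
\end{thm}

The minimum is attained at the Santal\'o point of $\Omega$. By the
Blaschke-Santal\'o and Bourgain-Milman inequalities \cite{Sch14,BM87}, the
best constant is comparable to $|\Omega|^{-1/n}$ up to absolute factors.

The exponent $\frac{2n}{n-1}$ is the Sobolev exponent in dimension $2n$, and
the same doubling of the dimension appears in the spectrum. Let
$\lambda_1(A)\le\lambda_2(A)\le\dots$ be the Dirichlet eigenvalues of $L_A$.
For each fixed $A\in\cA_1(\Omega)$ they obey the Weyl law of the Laplacian, so
they grow like $k^{2/n}$. Their infimum over $A$ obeys a different law.

\begin{thm}\label{thm:eigen}
Let $n\ge2$. For every $A\in\cA(\Omega)$,
\begin{equation}\label{eq:zeta}
\sum_{k\ge1}\lambda_k(A)^{-n}
\le\frac1{n^n}\int_\Omega\frac{\mathrm dx}{|\Omega^x|\det A(x)}.
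\end{equation}
Assume $n\ge3$, and set $W=\int_\Omega h^{-n}\dd x$ and
$\Lambda_k=\inf_{A\in\cA_1(\Omega)}\lambda_k(A)$. Then
\begin{equation}\label{eq:asymptotics}
\Lambda_k\ge(k/W)^{1/n}\quad\text{for all }k,
\qquad\lim_{k\to\infty}\frac{\Lambda_k}{(k/W)^{1/n}}=1.
\end{equation}
In particular, the supremum over $\cA_1(\Omega)$ of the sum in \eqref{eq:zeta}
is exactly $W$.
\end{thm}

For example, $W=8/945$ for the unit ball of $\R^3$.

The inequalities \eqref{eq:sobolev} and \eqref{eq:zeta} are short consequences
of Aleksandrov's maximum principle. The main work is to prove their
optimality. It rests on the fact that, for $n\ge3$, the constraint $\dv A=0$
can be traded for a potential. Think of a positive matrix field $B$ as a
tensile stress. Its divergence can be carried to $\partial\Omega$ by finitely
many straight cables. Segments have zero capacity, so a test function can be
made affine along each cable at no cost in the bulk. For a load far from the
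boundary, this adds a term of the size of $\int u^2|\dv B|\dd x$ to the
energy. We use this freedom to insulate a ball of radius $r$ by a thin
membrane. Its indicator function then has energy of order $r^{n-1}$, whereas
\eqref{eq:TW} requires $r^{n-2}$.

The construction also gives the exact range of the $L^p$-$L^q$ bounds for the
fractional powers of $L_A$ (Theorem \ref{thm:HLS}). It shows moreover that no
Poincar\'e inequality survives when the gradient is measured in $L^r$ with
$r<2$ (Corollary \ref{cor:below2}). Section \ref{sec:comparison} discusses
earlier results and the origin of the tools.

\subsubsection*{\textbf{Notation}}
\begin{enumerate}[label=$\blacklozenge$]
\item Functions are real-valued, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$,
and $n'=\frac n{n-1}$.
\item A \emph{tensor} is a field of real symmetric $n\times n$ matrices. Its
divergence is taken row by row. We write $X:Y=\tr(XY^T)$.
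\item We set $\cE_A(u)=\int_\Omega A\nabla u\cdot\nabla u\dd x$.
\item $|E|$ is the Lebesgue measure of $E$, $\cH^d$ is the Hausdorff measure,
and $(\rho_\delta)$ is a standard nonnegative compactly supported mollifier.
\end{enumerate}

\section{Preliminaries}

\subsection{Polar bodies}

The facts on convex sets used here can be found in \cite{Sch14}. Throughout,
$\Omega$ is nonempty, open, bounded and convex. The polar body $\Omega^x$ is
compact and convex. It contains the ball of radius $1/\diam\Omega$ about the
origin, so $\inf h>0$ and $W<\infty$. Its support function
\[
F(x,\xi)=\max_{p\in\Omega^x}p\cdot\xi
\]
is the gauge of $\Omega-x$. Thus $F$ is continuous on $\Omega\times\R^n$ and
sublinear in $\xi$. For a unit vector $e$ and $t\ge0$,
\begin{equation}\label{eq:length}
x+te\in\Omega\quad\Longleftrightarrow\quad t<1/F(x,e).
\end{equation}

For a nonempty set $E\Subset\Omega$, let $K_E$ be the closed convex hull of
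$\bigcup_{x\in E}\Omega^x$ and put
\[
H(E)=n\,|K_E|^{1/n}.
\]
This quantity increases with $E$. Since $x\mapsto\Omega^x$ is continuous for
the Hausdorff distance,
\begin{equation}\label{eq:Hh}
H(E)\longrightarrow h(x)\quad\text{when } x\in E \text{ and }\diam E\to0,
\end{equation}
uniformly for $x$ in compact subsets of $\Omega$.

\subsection{The operators}

On nonnegative symmetric matrices, $X\mapsto(\det X)^{1/n}$ is concave and
nondecreasing, and
\begin{equation}\label{eq:AMGM}
X:Y\ge n\,(\det X\det Y)^{1/n}.
\end{equation}

For $A\in\cA(\Omega)$, $L_A$ is the self-adjoint operator on $L^2(\Omega)$
given by the form $\cE_A$ on $H^1_0(\Omega)$. Each such operator is uniformly
elliptic, which we use only qualitatively. The semigroup $e^{-tL_A}$ is
symmetric and sub-Markovian, and consists of Hilbert-Schmidt operators with
kernels $p_t\ge0$. The kernel of $L_A^{-1}$ is $G=\int_0^\infty p_t\dd t$. If
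$f\in C_c^\infty(\Omega)$, then $L_A^{-1}f$ belongs to
$C^\infty(\Omega)\cap C(\overline\Omega)$ and vanishes on $\partial\Omega$.
See \cite[Chapter 8]{GT01}.

\subsection{Two existence theorems}

The first is the solvability of the second boundary value problem for the
Monge-Amp\`ere equation.

\begin{thm}[\cite{Caf96,Urb97}]\label{thm:CU}
Let $E,E'\subset\R^n$ be bounded, smooth, uniformly convex open sets with
$|E|=|E'|$. There is $\varphi\in C^\infty(\overline E)$ such that
$\nabla^2\varphi>0$, $\det\nabla^2\varphi=1$, and $\nabla\varphi$ is a
diffeomorphism from $\overline E$ onto $\overline{E'}$.
\end{thm}

The second is a case of Guan's extension of the theorem of Caffarelli,
Nirenberg and Spruck \cite{CNS85}.

\begin{thm}[\cite{Gua14,Gua23}]\label{thm:Guan}
Let $O$ be an open ball and let $M$ be a smooth positive definite tensor on
$\overline O$ with $\det M>1$. There is $\phi\in C^\infty(\overline O)$,
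vanishing on $\partial O$, such that $M+(\Delta\phi)I-\nabla^2\phi$ is
positive definite and has determinant $1$.
\end{thm}

Indeed, the equation reads $f(\lambda[\nabla^2\phi+\chi])=1$, where
$\lambda[\cdot]$ denotes the eigenvalues,
\[
\chi=\frac{\tr M}{n-1}\,I-M,\qquad
f(\lambda)=\prod_{i=1}^n\Big(\sum_{j\neq i}\lambda_j\Big)^{1/n}.
\]
On the symmetric convex cone where all the sums are positive, $f$ is concave,
homogeneous of degree one and has positive partial derivatives. It vanishes on
the boundary of the cone. For such $f$, the cited results give a smooth
admissible solution as soon as there is an admissible subsolution with the
same boundary values. Here $\phi=0$ is a strict subsolution.

We use Theorem \ref{thm:Guan} only to pass from $1<\det A<1+\varepsilon$ to
$\det A\equiv1$.

\section{Sobolev and eigenvalue estimates}\label{sec:estimates}

Here $n\ge2$. We first bound the Green function and deduce a trace inequality.
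Both \eqref{eq:sobolev} and \eqref{eq:zeta} follow from the latter.

\subsection{Key lemmas}

Fix $A\in\cA(\Omega)$ and put $\omega=(\det A)^{1/n}$. The first lemma is a
form of Aleksandrov's maximum principle \cite{Ale66}. We recall its proof
because the exact constant matters.

\begin{lem}\label{lem:green}
The kernel $\Gamma(x,y)=h(x)G(x,y)\omega(y)$ satisfies
\[
\int_\Omega\Gamma(x,y)^{n'}\dd y\le1
\qquad\text{for almost every }x\in\Omega.
\]
\end{lem}

\begin{proof}
Let $0\le f\in C_c^\infty(\Omega)$ and $v=L_A^{-1}(\omega f)$. Since
$\dv A=0$, we have $-A:\nabla^2v=\omega f$. Fix $x$ with $v(x)>0$ and an
interior point $p$ of $\Omega^x$. Then $p\cdot(y-x)<1$ on $\overline\Omega$.
The function $y\mapsto v(y)+v(x)\,p\cdot(y-x)$ is therefore smaller on
$\partial\Omega$ than at $x$, and has an interior maximum. At that point,
$-\nabla v=v(x)p$ and $\nabla^2v\le0$. By the area formula and
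\eqref{eq:AMGM},
\[
v(x)^n|\Omega^x|\le\int_{\{\nabla^2v\le0\}}\det(-\nabla^2v)\dd y
\le n^{-n}\int_\Omega f^n\dd y.
\]
Hence $\int\Gamma(x,y)f(y)\dd y\le\|f\|_n$ for almost every $x$. Let $f$ run
through a countable set that is dense in the positive cone of $L^n(\Omega)$,
and conclude by Fatou's lemma and duality.
\end{proof}

The next lemma is an instance of the eigenvalue estimate for Hille-Tamarkin
kernels in \cite{JKMR79}. As the exponent is an integer, there is a direct
proof.

\begin{lem}\label{lem:trace}
Let $0\le V\in L^\infty(\Omega)$ and let $\mu_1\ge\mu_2\ge\dots\ge0$ be the
eigenvalues of the compact operator $V^{1/2}L_A^{-1}V^{1/2}$. Then
\[
\sum_{k\ge1}\mu_k^n\le\int_\Omega\Big(\frac V{h\omega}\Big)^n\dd x.
\]
\end{lem}

\begin{proof}
For $t>0$, the operator $V^{1/2}L_A^{-1}e^{-tL_A}V^{1/2}$ is nonnegative and
Hilbert-Schmidt. Its kernel lies between $0$ and
$V(x)^{1/2}G(x,y)V(y)^{1/2}$. It converges in norm to $V^{1/2}L_A^{-1}V^{1/2}$
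as $t\to0$. Take the trace of its $n$-th power and let $t\to0$. With
$Y=V/(h\omega)$ and indices modulo $n$, we get
\[
\sum_k\mu_k^n\le\int_{\Omega^n}\prod_{j=1}^nV(x_j)G(x_j,x_{j+1})
=\int_{\Omega^n}\prod_{j=1}^nY(x_j)\Gamma(x_j,x_{j+1}),
\]
where $\Omega^n$ is the Cartesian power. For $1\le i\le n$, set
\[
\Theta_i=Y(x_i)^n\prod_{j=i}^{i+n-2}\Gamma(x_j,x_{j+1})^{n'}.
\]
Each factor $\Gamma(x_j,x_{j+1})$ occurs in exactly $n-1$ of the $\Theta_i$,
so the last integrand equals $\prod_i\Theta_i^{1/n}$. Integrate $\Theta_i$
successively in $x_{i+n-1},\dots,x_{i+1}$. Lemma \ref{lem:green} gives
$\int_{\Omega^n}\Theta_i\le\int_\Omega Y^n$, and H\"older's inequality
finishes the proof.
\end{proof}

\subsection{Proof of the inequalities}

Taking $V=1$ in Lemma \ref{lem:trace} gives \eqref{eq:zeta}. For
$A\in\cA_1(\Omega)$ it follows that $k\lambda_k(A)^{-n}\le W$, which is the
first assertion in \eqref{eq:asymptotics}.

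We turn to \eqref{eq:sobolev}, first for $A\in\cA(\Omega)$. Let
$u\in C_c^\infty(\Omega)$ and $J=\int_\Omega(h\omega u^2)^{n'}\dd x$. The
function $V=h\omega\,(h\omega u^2)^{n'-1}$ is bounded, and
$\mu_1=\|V^{1/2}L_A^{-1/2}\|^2$. Since $n(n'-1)=n'$, Lemma \ref{lem:trace}
yields
\[
J=\int_\Omega Vu^2\dd x\le\mu_1\,\cE_A(u)\le J^{1/n}\,\cE_A(u).
\]
This is \eqref{eq:sobolev}.

For general $A$, choose a convex open set $\Omega_0\Subset\Omega$ containing
the support of $u$. For small $\delta$, the tensor $A*\rho_\delta+\delta I$
belongs to $\cA(\Omega_0)$. As $\delta\to0$, it converges to $A$ in
$L^1(\Omega_0)$ and almost everywhere. Since $\Omega_0^x\supset\Omega^x$, the
previous case and Fatou's lemma give \eqref{eq:sobolev}. \qed

\begin{rem}\label{rem:CLR}
By the Birman-Schwinger principle, Lemma \ref{lem:trace} also shows that
$L_A-V$ has at most $\int_\Omega V^n/(h^n\det A)\dd x$ nonpositive
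eigenvalues. For $n\ge3$, the constant $1$ in this Cwikel-Lieb-Rozenblum
inequality is optimal, as one sees from \eqref{eq:asymptotics} with $V$
constant.
\end{rem}

\section{Sharpness of the estimates}\label{sec:sharp}

Here $n\ge3$. We state an approximation result, prove it through three lemmas,
and then derive the remaining assertions. Fix $1\le s<\infty$ and consider the
distance
\[
\varrho_s(u,v)=\|u-v\|_s+|\{u\neq v\}|.
\]
For $w=(w_1,\dots,w_k)$ and $c\in\R^k$, we write $c\cdot w=\sum_jc_jw_j$.

\begin{prop}\label{prop:traps}
Let $E_1,\dots,E_k\Subset\Omega$ be pairwise disjoint nonempty convex open
sets, and let $\varepsilon>0$. There exist $A\in\cA_1(\Omega)$ and
$w\in C_c^\infty(\Omega;\R^k)$ such that
$\varrho_s(w_j,\one_{E_j})<\varepsilon$ for all $j$ and
\[
\cE_A(c\cdot w)\le\sum_{j=1}^kc_j^2\,H(E_j)\,|E_j|^{1/n'}+\varepsilon
\qquad\text{whenever }|c|=1.
\]
\end{prop}

\subsection{Construction of the coefficients}

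We call a tensor $B$ \emph{relaxed} if it is smooth and positive definite on
$\R^n$, $\det B\ge1$, and $\dv B$ has compact support in $\Omega$. Its relaxed
energy is
\[
\widetilde\cE_B(u)=\cE_B(u)+\int_\Omega u(x)^2\,F(x,-\dv B(x))\dd x.
\]
We first prove the proposition for relaxed tensors. We then remove the
divergence, and finally normalize the determinant.

\begin{lem}\label{lem:insulation}
Let $E_1,\dots,E_k$ and $\varepsilon$ be as in Proposition \ref{prop:traps}.
There exist a relaxed tensor $B$ and $u\in C_c^\infty(\Omega;\R^k)$ such that
$\varrho_s(u_j,\one_{E_j})<\varepsilon$ for all $j$ and
\[
\widetilde\cE_B(c\cdot u)\le\sum_{j=1}^kc_j^2\,H(E_j)\,|E_j|^{1/n'}+\varepsilon
\qquad\text{whenever }|c|=1.
\]
\end{lem}

\begin{proof}
Fix $j$. Choose bounded, smooth, uniformly convex open sets $E\Subset E_j$ and
$K\supset K_{E_j}$, with $|E_j\setminus E|$ and $|K\setminus K_{E_j}|$ as
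small as we wish. If $F_K$ is the support function of $K$, then
$F(x,\cdot)\le F_K$ for $x\in E$.

Let $a=(|E|/|K|)^{1/n}$ and apply Theorem \ref{thm:CU} to $E$ and $E'=aK$. The
tensor $U=\cof\nabla^2\varphi$ is smooth, positive definite and
divergence-free on $\overline E$, and $\det U=1$. Denote outer unit normals by
$\nu$. The pullback of $\nu\dd\cH^{n-1}$ by $\nabla\varphi$ is
$U\nu\dd\cH^{n-1}$. Also $F_K(\nu(y))=y\cdot\nu(y)$ on $\partial K$. Hence
\begin{equation}\label{eq:wulff}
\int_{\partial E}F_K(U\nu)\dd\cH^{n-1}
=\int_{\partial(aK)}F_K(\nu)\dd\cH^{n-1}
=a^{n-1}n|K|=n|K|^{1/n}|E|^{1/n'}.
\end{equation}

On $E$, let $d$ be the distance to $\partial E$. Take $t\in(0,1)$ so small
that $d$ is smooth on $\{d<7t\}$. There, put $\nu=-\nabla d$ and
$\Pi=I-\nu\otimes\nu$. Fix a smooth nondecreasing function $\theta$, equal to
$0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $1\le i\le5$, let
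$\theta_i=\theta(d/t-i)\in C_c^\infty(E)$. Define $u_j=\theta_3$ and, on $E$,
\[
B=t^{4/3}I+(1-\theta_2)I+\theta_4\,U+t^{-2/3}(\theta_1-\theta_5)\,\Pi.
\]
We do this for each $j$ with the same $t$, and set $B=(1+t^{4/3})I$ on the
rest of $\R^n$.

On $E$ we have $B\ge I$ where $d\le2t$, and $B\ge U$ where $d\ge5t$. In
between, $B\ge t^{4/3}I+t^{-2/3}\Pi$, so that
\[
\det B\ge t^{\frac43-\frac23(n-1)}\ge1,
\]
because $n\ge3$. Thus $B$ is relaxed.

The gradient of $u_j$ is parallel to $\nu$, has size $O(1/t)$, and is
supported in $\{3t\le d\le4t\}$. On this set $B\nu=t^{4/3}\nu$. Therefore
$\cE_B(u_j)=O(t^{1/3})$.

Next, $\Pi\nabla\theta_i=0$, and $\dv\Pi$ is bounded independently of $t$. On
$\{u_j\ne0\}$ we have $\theta_2=1$, hence
\[
-\dv B=|\nabla\theta_4|\,U\nu+O(t^{-2/3})\one_{\{d\le6t\}}.
\]
By sublinearity and the coarea formula,
\[
\widetilde\cE_B(u_j)\le\int_E|\nabla\theta_4|\,F_K(U\nu)\dd x+O(t^{1/3})
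\ \xrightarrow[t\to0]{}\ \int_{\partial E}F_K(U\nu)\dd\cH^{n-1}.
\]
Moreover $\varrho_s(u_j,\one_E)\to0$. The $u_j$ have disjoint supports, so
$\widetilde\cE_B(c\cdot u)=\sum_jc_j^2\,\widetilde\cE_B(u_j)$. We conclude
with \eqref{eq:wulff}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:cables}
Let $B$ be a relaxed tensor, $u\in C_c^\infty(\Omega;\R^k)$ and
$\varepsilon>0$. There exist a smooth, positive definite, divergence-free
tensor $M$ on $\R^n$ with $\det M>1$, and $w\in C_c^\infty(\Omega;\R^k)$, such
that $\varrho_s(w_j,u_j)<\varepsilon$ for all $j$ and
\[
\cE_M(c\cdot w)\le\widetilde\cE_B(c\cdot u)+\varepsilon
\qquad\text{whenever }|c|=1.
\]
\end{lem}

\begin{proof}
Put $g=-\dv B$, let $S$ be its support, and let $\varepsilon'=\varepsilon/7$.
All limits and estimates below are uniform in the unit vector $c$. The
parameters of each step are fixed before the next step begins.

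\medskip
\noindent\textbf{Step 1.} We concentrate the divergence on a finite set. For
$x,z\in\R^n$, define a nonnegative matrix-valued measure $\sigma_{x,z}$ by
\[
\int\Psi:\mathrm d\sigma_{x,z}
=\int_0^1\Psi\big(z+t(x-z)\big):(z-x)\otimes(z-x)\dd t.
\]
If $\Psi$ is the gradient of a vector field $X$, the right-hand side is
$(X(z)-X(x))\cdot(z-x)$. Thus
\[
\dv\sigma_{x,z}=(z-x)(\delta_x-\delta_z).
\]

Let $b>0$ be small. For $z\in b^2\mathbb Z^n$, let
$\zeta_z(y)=\prod_{i}(1-b^{-2}|y_i-z_i|)_+$. These functions satisfy
$\sum_z\zeta_z(y)=1$ and $\sum_z\zeta_z(y)z=y$. Set
\[
a_z(x)=b^{-1}\one_S(x)\,\zeta_z\big(x+bg(x)\big).
\]
Then $\sum_zb\,a_z=\one_S$ and $\sum_za_z(x)(z-x)=g(x)$. Furthermore,
\begin{equation}\label{eq:close}
\Big|\frac{z-x}b-g(x)\Big|\le\sqrt n\,b\qquad\text{if }a_z(x)\neq0.
\end{equation}
The set $Z$ of those $z$ for which $a_z\not\equiv0$ is finite. For small $b$
it lies in a fixed compact subset of $\Omega$. Define
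\[
T=\sum_{z\in Z}\int a_z(x)\,\sigma_{x,z}\dd x,
\qquad\xi_z=\int a_z(x)(z-x)\dd x.
\]
Then $T\ge0$ and $\dv T=g-\sum_z\xi_z\delta_z$, that is,
\begin{equation}\label{eq:divBT}
\dv(B+T)=-\sum_{z\in Z}\xi_z\,\delta_z.
\end{equation}
The substitution $y=z+t(x-z)$ shows that $T$ has the density
\[
T(y)=\sum_{z\in Z}(y-z)\otimes(y-z)
\int_0^1a_z\Big(z+\frac{y-z}t\Big)\frac{\mathrm dt}{t^{n+2}}.
\]
As the $a_z$ are bounded and compactly supported, $T$ is bounded outside any
neighborhood of $Z$. By \eqref{eq:close},
\[
\int\tr T\dd y=\sum_z\int a_z(x)|z-x|^2\dd x=O(b).
\]
The sublinearity and continuity of $F$, together with \eqref{eq:close}, give
\begin{align*}
\sum_z(c\cdot u(z))^2F(z,\xi_z)
&\le\int\sum_zb\,a_z(x)\,(c\cdot u(z))^2\,F\Big(z,\frac{z-x}b\Big)\dd x\\
&\xrightarrow[b\to0]{}\int_\Omega(c\cdot u)^2F(x,g)\dd x.
\end{align*}
We may therefore fix $b$ such that
\begin{equation}\label{eq:step1}
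\cE_{B+T}(c\cdot u)+\sum_z(c\cdot u(z))^2F(z,\xi_z)
\le\widetilde\cE_B(c\cdot u)+\varepsilon'.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We cancel the point masses by disjoint rays. Let
$z\in Z$ with $\xi_z\ne0$. We can write $\xi_z=\sum_{i=1}^n\tau_ie_i$, where
$\tau_i>0$ and the $e_i$ are linearly independent unit vectors arbitrarily
close to $\xi_z/|\xi_z|$. Such a representation persists under small
perturbations of the $e_i$. As the $e_i$ approach $\xi_z/|\xi_z|$, the sum
$\sum_i\tau_i$ tends to $|\xi_z|$, and so
$\sum_i\tau_iF(z,e_i)\to F(z,\xi_z)$.

Now perturb the directions one at a time, for all $z$, so that each open ray
$z+(0,\infty)e_i$ misses $Z$ and all the open rays already chosen. This is
possible because the forbidden directions lie on finitely many great circles,
and $n\ge3$.

Renumbering, we obtain finitely many triples $(z_i,e_i,\tau_i)$ with
$z_i\in Z$. The open rays $R_i=z_i+(0,\infty)e_i$ are pairwise disjoint and
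miss $Z$. With $\ell_i=1/F(z_i,e_i)$, we can arrange by \eqref{eq:step1} that
\begin{equation}\label{eq:step2}
\cE_{B+T}(c\cdot u)+\sum_i\frac{\tau_i}{\ell_i}\,(c\cdot u(z_i))^2
\le\widetilde\cE_B(c\cdot u)+2\varepsilon'.
\end{equation}
The nonnegative measure $\Sigma=\sum_i\tau_i\,e_i\otimes e_i\,\cH^1|_{R_i}$
has divergence $\sum_i\tau_ie_i\delta_{z_i}=\sum_z\xi_z\delta_z$. By
\eqref{eq:divBT}, $B+T+\Sigma$ is divergence-free on $\R^n$.

\medskip
\noindent\textbf{Step 3.} We modify $u$ near the rays. Let
$\chi\in C_c^\infty(\R^n)$ be equal to $1$ near the origin. For small $r>0$,
put
\[
\tilde u(x)=u(x)+\sum_{z\in Z}\chi\Big(\frac{x-z}r\Big)\big(u(z)-u(x)\big).
\]
Then $\tilde u\in C_c^\infty(\Omega;\R^k)$ equals $u(z)$ near each $z\in Z$.
Its gradient is bounded independently of $r$, and $\tilde u=u$ outside an
$O(r)$-neighborhood of $Z$. Since $B+T$ is integrable on $\Omega$, we can fix
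$r$ such that
\[
\varrho_s(\tilde u_j,u_j)<\varepsilon',\qquad
\cE_{B+T}(c\cdot\tilde u)\le\cE_{B+T}(c\cdot u)+\varepsilon'.
\]

By \eqref{eq:length}, $R_i$ leaves $\Omega$ at distance $\ell_i$ from $z_i$.
Choose smooth functions $\gamma_i$ on $[0,\infty)$, equal to $1$ near $0$ and
to $0$ near $[\ell_i,\infty)$. We can make $\int(\gamma_i')^2$ as close to
$1/\ell_i$ as we wish, hence
\begin{equation}\label{eq:profile}
\sum_i\tau_i\,(c\cdot u(z_i))^2\int_0^\infty\gamma_i'(t)^2\dd t
\le\sum_i\frac{\tau_i}{\ell_i}\,(c\cdot u(z_i))^2+\varepsilon'.
\end{equation}
The function $t\mapsto\gamma_i(t)u(z_i)-\tilde u(z_i+te_i)$ is smooth, with
compact support in $(0,\ell_i)$. The corresponding compact part of $R_i$ lies
in $\Omega$, at positive distance from $Z$ and from the other rays. Therefore
there is $\psi\in C_c^\infty(\Omega\setminus Z;\R^k)$ such that
\[
(\tilde u+\psi)(z_i+te_i)=\gamma_i(t)\,u(z_i)
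\qquad\text{for all }i\text{ and all }t\ge0.
\]

The set $\overline\Omega\cap\bigcup_i\overline{R_i}$ is a finite union of
segments. As $n\ge3$, it has zero capacity \cite[Section 4.7]{EG92}. So there
are smooth functions $0\le\eta_N\le1$, equal to $1$ on this set, that tend to
$0$ in $H^1(\R^n)$ and whose supports have measure tending to $0$. Then
$\eta_N\psi\to0$ in $H^1$ and for $\varrho_s$. Recall that $B+T$ is bounded on
the support of $\psi$. For large $N$, the function $w=\tilde u+\eta_N\psi$
thus satisfies
\[
\varrho_s(w_j,\tilde u_j)<\varepsilon',\qquad
\cE_{B+T}(c\cdot w)\le\cE_{B+T}(c\cdot\tilde u)+\varepsilon'.
\]
On $R_i$ we have $w=\gamma_i\,u(z_i)$. Hence the energy of $c\cdot w$ with
respect to $\Sigma$ is the left-hand side of \eqref{eq:profile}. Using
\eqref{eq:step2}, we arrive at
\begin{equation}\label{eq:step3}
\int\nabla(c\cdot w)\otimes\nabla(c\cdot w):\mathrm d(B+T+\Sigma)
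\le\widetilde\cE_B(c\cdot u)+5\varepsilon'.
\end{equation}

\medskip
\noindent\textbf{Step 4.} We regularize. The tensor
$M=(1+\delta)(B+T+\Sigma)*\rho_\delta$ is smooth and divergence-free on
$\R^n$, and $M\ge(1+\delta)B*\rho_\delta$. So $M$ is positive definite, and
$\det M>1$ by the concavity and monotonicity of $(\det)^{1/n}$. Since $w$ is
smooth and compactly supported, $\cE_M(c\cdot w)$ tends to the left-hand side
of \eqref{eq:step3} as $\delta\to0$. It suffices to take $\delta$ small.
\end{proof}

The determinant of $M$ is very large near the rays. One fast oscillation
brings it down without changing the energy of $w$ in the limit.

\begin{lem}\label{lem:det}
Let $M$ be a smooth, positive definite, divergence-free tensor on $\R^n$ with
$\det M>1$, and let $O$ be an open ball. There are smooth, positive definite,
divergence-free tensors $A_N$ on $O$, with $\det A_N\equiv1$, that converge to
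$M$ in the sense of distributions on $O$.
\end{lem}

\begin{proof}
We may assume that $O=\{|x|<R\}$.

\medskip
\noindent\textbf{Step 1.} We make the determinant uniformly close to $1$.
Orthonormalize the first two coordinate vectors for the inner product defined
by $M(x)^{-1}$. This gives smooth vector fields $a$ and $b$, whose last
components vanish because $n\ge3$. With $\kappa=(1-1/\det M)^{1/2}\in(0,1)$,
set
\[
P_N=\kappa\cos(Nx_n)\,(a\otimes a-b\otimes b)
+\kappa\sin(Nx_n)\,(a\otimes b+b\otimes a).
\]
The eigenvalues of $M^{-1/2}P_NM^{-1/2}$ are $\kappa,-\kappa,0,\dots,0$. Hence
\[
(1-\kappa)M\le M+P_N\le2M,\qquad\det(M+P_N)=(1-\kappa^2)\det M=1.
\]
Let $\Phi=-N^{-2}P_N$, whose last row and column vanish. Define a symmetric
tensor $Q_N$ by
\[
(Q_N)_{ij}=\partial_n^2\Phi_{ij},\qquad
(Q_N)_{in}=-\sum_{j<n}\partial_n\partial_j\Phi_{ij},\qquad
(Q_N)_{nn}=\sum_{i,j<n}\partial_i\partial_j\Phi_{ij},
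\]
where $i,j<n$ in the first two formulas. Differentiation shows that
$\dv Q_N=0$, and that $Q_N=P_N+O(1/N)$ uniformly on $\overline O$. Thus
\[
M_N=(1+N^{-1/2})(M+Q_N)
\]
is divergence-free. It converges to $M$ in the sense of distributions by the
Riemann-Lebesgue lemma. For large $N$ and a constant $C$ independent of $N$,
we have on $\overline O$
\begin{equation}\label{eq:MN}
0<M_N\le CI,\qquad1<\det M_N\le1+CN^{-1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We make the determinant equal to $1$. Apply Theorem
\ref{thm:Guan} to $M_N$. We get $\phi_N$, vanishing on $\partial O$, such that
\[
A_N=M_N+(\Delta\phi_N)I-\nabla^2\phi_N
\]
is positive definite with determinant $1$. This tensor is divergence-free. It
remains to show that $\phi_N\to0$ uniformly. Observe that the map
$X\mapsto(\tr X)I-X$ preserves the order of symmetric matrices.

At an interior minimum of $\phi_N$ we would have $A_N\ge M_N$, contradicting
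$\det M_N>1$. Hence $\phi_N\ge0$.

Let $t=N^{-1/4}$. At an interior maximum of $\phi_N-t(R^2-|x|^2)$ we would
have $\nabla^2\phi_N\le-2tI$, and therefore
$0<A_N\le M_N-tI\le(1-t/C)M_N$. By \eqref{eq:MN}, this gives
\[
1\le(1-N^{-1/4}/C)^n\,(1+CN^{-1/2}),
\]
which is false for large $N$. Hence $\phi_N\le N^{-1/4}R^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:traps}]
Apply Lemma \ref{lem:insulation} and then Lemma \ref{lem:cables}, both with
$\varepsilon/3$. This produces $M$ and $w$. Apply Lemma \ref{lem:det} with
$O\supset\overline\Omega$. The finitely many products
$\partial_\alpha w_i\,\partial_\beta w_j$ are test functions. So
$\cE_{A_N}(c\cdot w)\to\cE_M(c\cdot w)$ uniformly for $|c|=1$, and we take
$A=A_N$ with $N$ large.
\end{proof}

\begin{rem}\label{rem:interior}
The ball $O$ can be any ball containing $\overline\Omega$. Thus $A$ can be
taken in $\cA_1(\Omega')$ for any prescribed bounded convex open set
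$\Omega'\supset\Omega$, while $w$ remains supported in $\Omega$. The failure
of \eqref{eq:TW} is therefore not caused by the boundary of the set on which
$A$ is defined.
\end{rem}

\subsection{End of the proof of Theorem \ref{thm:main}}

Let $q$ and $m$ be as in (2). Fix $x\in\Omega$ and a small ball $E$ centered
at $x$. Apply Proposition \ref{prop:traps} with $k=1$ and $s=q$. Since
$\|m^{1/2}w\|_q^2\ge(\inf_Em)\|\one_Ew\|_q^2$, letting $\varepsilon\to0$ gives
\[
\big(\inf_Em\big)\,|E|^{2/q}\le H(E)\,|E|^{1/n'}.
\]
Now shrink $E$ to $x$ and use \eqref{eq:Hh}. We find that $q\le2n'$, and that
$m(x)\le h(x)$ if $q=2n'$. The value of the best constant follows from (1) and
from (2) with $m$ constant. \qed

\subsection{End of the proof of Theorem \ref{thm:eigen}}

Apply Proposition \ref{prop:traps} with $s=2$. As $\varepsilon\to0$, we have
$\|c\cdot w\|_2^2\to\sum_jc_j^2|E_j|$ uniformly for $|c|=1$. The min-max
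principle therefore gives
\begin{equation}\label{eq:minmax}
\Lambda_k\le\max_{1\le j\le k}H(E_j)\,|E_j|^{-1/n}
\end{equation}
for all pairwise disjoint nonempty convex open sets
$E_1,\dots,E_k\Subset\Omega$.

Let $0<W'<W$. By \eqref{eq:Hh}, there are disjoint open cubes
$Q_1,\dots,Q_N\Subset\Omega$ with
\[
\sum_{i=1}^N|Q_i|\,H(Q_i)^{-n}\ge W'.
\]
Given $k$, put $\lambda=((k+N)/W')^{1/n}$ and
$k_i=\lfloor\lambda^n|Q_i|H(Q_i)^{-n}\rfloor$. Then $\sum_ik_i\ge k$. Cut each
$Q_i$ with $k_i\ge1$ into $k_i$ parallel slabs of equal volume. Every slab $E$
of $Q_i$ satisfies
\[
H(E)\,|E|^{-1/n}\le H(Q_i)\,(k_i/|Q_i|)^{1/n}\le\lambda.
\]
By \eqref{eq:minmax}, $\Lambda_k^n\le(k+N)/W'$. Let $k\to\infty$ and then
$W'\to W$. Together with the lower bound from Section \ref{sec:estimates},
this proves \eqref{eq:asymptotics}. Finally, the supremum of
$\sum_j\lambda_j(A)^{-n}$ over $\cA_1(\Omega)$ is at least $k\Lambda_k^{-n}$,
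which tends to $W$. \qed

\subsection{Extension to fractional powers and to other gradient norms}

For the Laplacian, the Hardy-Littlewood-Sobolev estimates hold under the
condition $\alpha\ge\frac n2(\frac1p-\frac1q)$. On $\cA_1(\Omega)$, twice as
much is needed.

\begin{thm}\label{thm:HLS}
Let $n\ge3$, $1<p<q<\infty$ and $\alpha>0$. The operators $L_A^{-\alpha}$,
$A\in\cA_1(\Omega)$, are uniformly bounded from $L^p(\Omega)$ to
$L^q(\Omega)$ if and only if
\[
\alpha\ge n\Big(\frac1p-\frac1q\Big).
\]
\end{thm}

\begin{proof}
We use Varopoulos' theorem \cite{Var85}. It states that if the generator $L$
of a symmetric sub-Markovian semigroup satisfies
$\|u\|_{2d/(d-2)}^2\le C_0\|L^{1/2}u\|_2^2$ for some $d>2$, then
$L^{-\alpha_0}$ is bounded from $L^p$ to $L^q$ for
$\alpha_0=\frac d2(\frac1p-\frac1q)$. The bound depends only on $C_0$, $d$,
$p$ and $q$. By \eqref{eq:sobolev}, this applies to $L_A$ with $d=2n$ and
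$C_0=1/\min h$.

Next, $\lambda_1(A)\ge W^{-1/n}$. By interpolation, the norm of $e^{-tL_A}$ on
$L^p$ is at most $e^{-ct}$, with $c>0$ independent of $A$. So
$L_A^{-\beta}$ is uniformly bounded on $L^p$ for every $\beta>0$. This covers
all $\alpha\ge\alpha_0$.

Conversely, assume a uniform bound $C$. The spectral theorem and Jensen's
inequality give, for $0\ne w\in C_c^\infty(\Omega)$,
\[
\|w\|_2^{2+2\alpha}\,\cE_A(w)^{-\alpha}
\le\langle L_A^{-\alpha}w,w\rangle\le C\,\|w\|_p\|w\|_{q'}.
\]
Apply Proposition \ref{prop:traps} to a ball $E$ with $s=\max(2,p,q')$, and
let $\varepsilon\to0$. We get
\[
H(E)^{-\alpha}\,|E|^{1+\frac\alpha n}\le C\,|E|^{1+\frac1p-\frac1q}.
\]
Shrinking $E$ to a point of $\Omega$ gives the stated condition.
\end{proof}

\begin{rem}
The proof of necessity also works for $q=\infty$. With $\alpha=1$, it shows
that the $L^n$ norm in Aleksandrov's maximum principle cannot be replaced by
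an $L^p$ norm with $p<n$, even for $A\in\cA_1(\Omega)$.
\end{rem}

\begin{cor}\label{cor:below2}
Let $n\ge3$ and $1\le r<2$. There is no constant $C$ such that
\[
\|u\|_1\le C\,\big\|(A\nabla u\cdot\nabla u)^{1/2}\big\|_r,
\qquad\forall A\in\cA_1(\Omega),\ \forall u\in C_c^\infty(\Omega).
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:traps} to a fixed ball $E$ with $s=1$. Almost
everywhere on $\{w=\one_E\}$ we have $\nabla w=0$. By H\"older's inequality,
\[
\big\|(A\nabla w\cdot\nabla w)^{1/2}\big\|_r
\le\cE_A(w)^{1/2}\,\varepsilon^{\frac1r-\frac12}.
\]
As $\varepsilon\to0$, the right-hand side tends to $0$ while $\|w\|_1\to|E|$.
\end{proof}

\section{Comparison with related results}\label{sec:comparison}

For $A=\cof\nabla^2\varphi$, one has
$(\det A)^{1/(n-1)}=\det\nabla^2\varphi$. Thus \eqref{eq:sobolev} has the same
exponent and the same measure as the inequality proved by Maldonado
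\cite{Mal13} on sections, for doubling Monge-Amp\`ere measures. Under bounds
on the determinant, \eqref{eq:TW} shows that this exponent can be improved for
cofactor matrices. Theorem \ref{thm:main} shows that, for $n\ge3$, any such
improvement must use more than the conditions on the divergence and the
determinant.

A version of \eqref{eq:sobolev} with a worse constant and without the weight
$h$ also follows from Serre's inequality.

\begin{thm}[\cite{Ser18}]
If $S$ is a smooth, compactly supported, nonnegative tensor on $\R^n$, then
\[
\Big(\int_{\R^n}(\det S)^{\frac1{n-1}}\dd x\Big)^{1/n'}
\le C(n)\int_{\R^n}|\dv S|\dd x.
\]
\end{thm}

Indeed, take $S=u^2A$ with $A\in\cA(\Omega)$. The integral on the right is at
most $2\,\cE_A(u)^{1/2}(\int u^2\tr A)^{1/2}$. Testing $\dv A=0$ against
$u^2(x-x_0)$ with $x_0\in\Omega$ gives
$\int u^2\tr A\le4(\diam\Omega)^2\cE_A(u)$. Likewise, the bound in Remark
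\ref{rem:CLR} follows, with a larger constant, from \eqref{eq:sobolev} and the
abstract theorem of Levin and Solomyak \cite{LS97}. What is new here is the
optimality of the exponents, together with the exact weight and constants.

Several devices in Section \ref{sec:sharp} have antecedents. Thin, highly
conducting fibers in dimension three are known to create new terms in limit
energies. This goes back to Fenchenko and Khruslov and was developed
systematically by Camar-Eddine and Seppecher \cite{CS02}, with no constraint
on the divergence of the coefficients. In Lemma \ref{lem:cables}, that
constraint dictates the direction and the strength of each fiber, which is how
the polar bodies enter. The measures $\sigma_{x,z}$ are the bars of the theory
of Michell trusses \cite{BGS08}. Cofactor matrices of optimal transport
potentials already appear as extremals in \cite{Ser18}. The oscillation in
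Lemma \ref{lem:det} is modeled on Nash's spirals \cite{Nas54}.

Finally, each of Lemmas \ref{lem:insulation}, \ref{lem:cables} and
\ref{lem:det} uses $n\ge3$, and we make no claim of optimality for $n=2$. In
the plane, every element of $\cA_1(\Omega)$ is the cofactor matrix of a
Hessian, and on sections the Sobolev inequality holds with every finite
exponent \cite{Le18}.

\end{document}
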